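\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Extremal decomposition for harmonic measure]
{A short proof of the extremal decomposition theorem for harmonic measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}[equation]{Theorem}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Suppose that a continuum $E$ cuts the unit disk into $n\ge2$ simply
connected domains $D_k$, and that points $a_k\in D_k$ are marked on one
circle $|z|=\rho$. Dubinin and Vuorinen found the sharp lower bound for a
certain mean of the harmonic measures $\omega(a_k,E,D_k)$, and thereby
settled a conjecture of Barnard, Cole, and Solynin. We give a short,
self-contained proof of their theorem, including the case of equality. It
consists in estimating the Dirichlet integral of one explicit function from
above and from below. It needs neither inner radii nor any theorem on
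symmetrization or on nonoverlapping domains.
\end{abstract}

\maketitle

\section{Introduction and statement of the result}

In a problem of extremal decomposition one divides a region among several
disjoint domains so as to optimize a combination of their conformal
invariants. Traditionally the invariants are inner radii, and the main tools
are quadratic differentials and symmetrization (see, e.g., \cite{dbook}).
R.~W.~Barnard, L.~Cole, and A.~Yu.~Solynin \cite{bcs} studied a problem of
this kind for harmonic measure. Write $U=\{z:|z|<1\}$, $T=\partial U$, and
let $\omega(z,E,D)$ be the harmonic measure of $E\cap\partial D$ in the
domain $D$ at the point $z$. Suppose that a continuum
$E\subset\overline U$ splits $U$ into simply connected domains
$D_1,\dots,D_n$, which contain the respective points
$a_k^*=\rho\exp(2\pi i(k-1)/n)$. It was conjectured in \cite{bcs} that, for
$n\ge3$, the largest of the numbers $\omega(a_k^*,E,D_k)$ is least when the
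domains are the sectors
$$
D_k^*=\{z\in U:|\arg z-2\pi(k-1)/n|<\pi/n\},\qquad k=1,\dots,n.
$$
V.~N.~Dubinin and M.~Vuorinen \cite{dv} proved more. Their theorem, in which
the marked points are free to move along the circle, reads as follows.

\begin{theorem}\label{mainth}
Let $0<\rho<1$ and $n\ge2$. Suppose that $E\subset\overline U$ is a
continuum such that $U\setminus E$ is the union of pairwise disjoint simply
connected domains $D_1,\dots,D_n$. Let $a_k\in D_k$, $|a_k|=\rho$, and put
$\omega_k=\omega(a_k,E,D_k)$. Then
\begin{equation}\label{mainineq}
\frac1n\sum_{k=1}^n
\log\frac{1+\sin(\pi\omega_k/2)}{1-\sin(\pi\omega_k/2)}\ge-n\log\rho .
\end{equation}
The two sides are equal exactly when, after a rotation about the origin and
a renumbering, $E=\{z:z^n\in[-1,0]\}$, $D_k=D_k^*$, and $a_k=a_k^*$ for all
$k$.
\end{theorem}

Each summand in \eqref{mainineq} increases with $\omega_k$, so the
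conjecture follows. The proof in \cite{dv} rests on Dubinin's sharp bound
for the product of the inner radii of nonoverlapping domains with free poles
on a circle, which is obtained by the separating transformation
(see \cite{d88}). This bound is applied on every circle $|z|=r$,
$\rho\le r<1$, and the outcome is integrated along suitable parts of
hyperbolic geodesics.

The proof below dispenses with that bound and with the integration along
geodesics. We join the points $a_k$ by the star $K=\bigcup_k[0,a_k]$ and
write down a function $u$ equal to $1$ on $K$ and to $0$ on $T$. Its
Dirichlet integral is at most that of the potential of the symmetric star.
On the other hand, $K$ has to leave each $D_k$, and so each $D_k$ carries a
share of this integral that is bounded below in terms of $\omega_k$. Adding
these shares gives the theorem.

The ingredients have well-known antecedents. The lower estimate is the
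length--area argument of Gr\"otzsch (see \cite[Ch.~4]{a}), and moduli of
quadrilaterals were already used in \cite{bcs}. That a star has the greatest
capacity when its rays are equally spaced is a known consequence of
Dubinin's dissymmetrization \cite{d84}, \cite[Ch.~4]{dbook}; see also
\cite[Sec.~4]{bsv}. Our function $u$ is an elementary substitute for that
method. Dissymmetrization was combined with extremal decompositions, in
another problem on harmonic measure, by Solynin \cite{s}. Finally, the
function $c(r)$ below equals $\pi/\mu(r)$, where $\mu(r)$ is the modulus of
the Gr\"otzsch ring, and its convexity is classical
(cf.\ \cite[Ch.~5]{avv}). We prove all these facts in the form needed,
taking for granted only the standard properties of conformal maps and
harmonic measure, the Schwarz--Christoffel formula, and Dirichlet's
principle.

\section{Proof of Theorem \ref{mainth}}

We begin by restating the inequality. As in \cite{dv}, consider the sets
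$\alpha_k=(\partial D_k)\setminus E\subset T$. Near a point of
$T\setminus E$ the disk $U$ lies in a single domain $D_k$, so every
component of $T\setminus E$ belongs to exactly one $\alpha_k$. If some
$\alpha_k$ is empty, then $\omega_k=1$ and the left side of
\eqref{mainineq} is infinite. Assume that none is empty. Since $n\ge2$, the
components of $T\setminus E$ are then open arcs with distinct end points in
$E$. Each $\alpha_k$ is just one of these arcs, for a crosscut of $D_k$
joining two of them would avoid $E$ and separate the end points of either
arc in $\overline U$. Also
$0<1-\omega_k\le\omega(a_k,\alpha_k,U)<1$.

Let $S=U\setminus(-1,0]$. Mapping $S$ onto a half-disk by the square root,
we find that $\omega(r,[-1,0],S)=1-(4/\pi)\arctan\sqrt r$ for $0<r<1$.
Choose $r_k\in(0,1)$ for which this number is $\omega_k$. Then
$$
\sin(\pi\omega_k/2)=\frac{1-r_k}{1+r_k},
$$
and \eqref{mainineq} becomes
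\begin{equation}\label{goal}
(r_1\cdots r_n)^{1/n}\le\sigma,\qquad\text{where }\sigma=\rho^n .
\end{equation}
Map $S$ and $D_k$ conformally onto $U$, sending $r_k$ and $a_k$ to the
origin. By the reflection principle the maps extend to $T\setminus\{-1\}$
and to $\alpha_k$, and both arcs go to open arcs of length
$2\pi(1-\omega_k)$. Hence there is a conformal map $f_k$ of $S$ onto $D_k$,
with $f_k(r_k)=a_k$, which extends continuously to $T\setminus\{-1\}$ and
takes this arc onto $\alpha_k$.

Next we introduce the potential of a segment. We write
$I(v,G)=\iint_G|\nabla v|^2$. For $0<r<1$, a Schwarz--Christoffel map $F_r$
with
\begin{equation}\label{sc}
F_r'(w)=\frac{\mathrm{const}}{\sqrt{w(w-r)(1-rw)}}
\end{equation}
takes the upper half of $U$ onto a rectangle $0<x<1$, $0<y<c(r)$. The
semicircle goes to the side $x=0$, the segment $[0,r]$ to the side $x=1$,
and $[-1,0]$ and $[r,1]$ to the horizontal sides. Put
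$h_r=\operatorname{Re}F_r$ and extend this function to the sphere by the
rules $h_r(\overline w)=h_r(w)$ and $h_r(1/\overline w)=-h_r(w)$. Then $h_r$
vanishes on $T$, equals $1$ on $[0,r]$ and $-1$ on $[1/r,\infty]$, and is
harmonic off these two slits. Its Dirichlet integral is $2c(r)$ over $U$,
and the same over the exterior of $U$.

By Dirichlet's principle, $h_r$ is the only minimizer of the Dirichlet
integral over the sphere among functions with these values on the slits.
Let $r<s$. Then $h_s$ competes with $h_r$, so $c(r)<c(s)$. The function $W$
equal to $h_s$ in $U$ and to $h_r$ outside $U$ is continuous, but not
harmonic across $T$, and $W(w\sqrt{s/r})$ competes with $h_{\sqrt{rs}}$.
Hence $2c(r)+2c(s)>4c(\sqrt{rs})$. A monotone midpoint convex function is
convex, and so
\begin{equation}\label{convex}
c(r)\ \text{is a strictly increasing, strictly convex function of }\log r .
\end{equation}

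We now define the test function. Let $a_k=\rho e^{i\theta_k}$ and, with
differences of angles reduced to $[-\pi,\pi]$, put
$$
\delta(\theta)=\min\{\pi,\,n|\theta-\theta_1|,\dots,n|\theta-\theta_n|\},
\qquad
u(\tau e^{i\theta})=h_\sigma\bigl(\tau^ne^{i\delta(\theta)}\bigr).
$$
The function $u$ is continuous on $\overline U$ and locally Lipschitz off
the points $0,a_1,\dots,a_n$. It equals $0$ on $T$ and $1$ on the star
$K=\bigcup_k[0,a_k]$. We shall show that
\begin{equation}\label{chain}
2\sum_{k=1}^nc(r_k)\le\sum_{k=1}^nI(u,D_k)\le I(u,U)\le2n\,c(\sigma).
\end{equation}
The middle inequality holds because the domains $D_k$ are disjoint.

For the last inequality, write $w=te^{i\varphi}$, $0<t<1$. By \eqref{sc},
$$
P(t,\varphi):=|w|^2|\nabla h_\sigma(w)|^2
=\frac{\mathrm{const}\cdot t}{|w-\sigma|\,|1-\sigma w|},
$$
which decreases in $\varphi$ on $[0,\pi]$. Thus, for fixed $t\ne\sigma$, the
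function $p(\varphi)=P(t,\varphi)-P(t,\pi)$ is nonnegative. Now
$p(\delta(\theta))$ vanishes outside the arcs $|\theta-\theta_k|<\pi/n$,
and on their union it equals $p(n|\theta-\theta_k|)$ for the nearest
$\theta_k$. Therefore
$$
\int_0^{2\pi}p(\delta(\theta))\,d\theta
\le\sum_{k=1}^n\int_{|\theta-\theta_k|<\pi/n}p(n|\theta-\theta_k|)\,d\theta
=2\int_0^\pi p(\varphi)\,d\varphi .
$$
Adding $2\pi P(t,\pi)$ to both sides, we may replace $p$ by $P(t,\cdot)$
here. Since $|\delta'|\le n$, we have
$\tau^2|\nabla u|^2\le n^2P(\tau^n,\delta(\theta))$ almost everywhere. The
substitution $t=\tau^n$ now gives
$$
I(u,U)\le n\int_0^1\!\!\int_0^{2\pi}P(t,\delta(\theta))\,d\theta\,\frac{dt}t
\le2n\int_0^1\!\!\int_0^\pi P(t,\varphi)\,d\varphi\,\frac{dt}t
=2n\,c(\sigma).
$$

For the first inequality in \eqref{chain}, continue the inverse of $F_{r_k}$
by reflection in the side $x=1$. This yields a conformal map $g_k$ of the
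rectangle $R_k=(0,2)\times(0,c(r_k))$ onto $S\setminus[r_k,1)$, with
$h_{r_k}\circ g_k=1-|x-1|$. A horizontal segment across $R_k$ goes to a
crosscut $\gamma$ of $S$ which has conjugate end points on $T$ and meets the
real axis at a single point, lying in $(0,r_k)$. Together with the arc of
$T$ through $1$, it bounds a Jordan domain $\Omega\ni r_k$ whose closure
avoids $[-1,0]$. The open set $f_k(\Omega)\subset D_k$ contains $a_k$ and no
other $a_j$, and its boundary lies in $f_k(\gamma)\cup T$. The star
$K\subset U$ is connected and contains all the $a_j$, so it meets
$f_k(\gamma)$.

Consequently, on every horizontal segment the function
$v_k=u\circ f_k\circ g_k$ tends to $0$ at both ends and takes the value $1$
in between. It is locally Lipschitz on all these segments but at most one.
By the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
\int_0^2\Bigl(\frac{\partial v_k}{\partial x}\Bigr)^2dx
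\ge\frac12\Bigl(\int_0^2\Bigl|\frac{\partial v_k}{\partial x}\Bigr|\,dx\Bigr)^2
\ge2 .
\end{equation}
Integrating in $y$ and using the conformal invariance of the Dirichlet
integral, we get $I(u,D_k)\ge I(v_k,R_k)\ge2c(r_k)$. This proves
\eqref{chain}.

From \eqref{convex} and \eqref{chain} we obtain
\begin{equation}\label{last}
c\bigl((r_1\cdots r_n)^{1/n}\bigr)\le\frac1n\sum_{k=1}^nc(r_k)\le c(\sigma),
\end{equation}
and \eqref{goal} follows because $c$ is strictly increasing.

Suppose finally that \eqref{mainineq} is an equality. Then so are
\eqref{last} and \eqref{chain}. Strict convexity gives $r_k=\sigma$ for all
$k$, and equality holds throughout \eqref{cs} for almost every $y$. For such
$y$ we have $|\partial v_k/\partial x|=1$ almost everywhere. As $v_k$ must
rise from $0$ to $1$ and return, $v_k=1-|x-1|$. By continuity,
$u\circ f_k=h_\sigma$ on $S$. Near $a_k$ we have
$u(z)=h_\sigma((e^{-i\theta_k}z)^n)$. Thus the analytic function
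$\chi(w)=(e^{-i\theta_k}f_k(w))^n$ satisfies
$$
\chi(\sigma)=\sigma,\qquad h_\sigma\circ\chi=h_\sigma\quad\text{near }\sigma .
$$
Since $h_\sigma=1$ precisely on $[0,\sigma]$, the function $\chi$ is real on
an interval to the left of $\sigma$. By analyticity it is also real on an
interval to the right, where $h_\sigma\circ\chi<1$ and hence $\chi>\sigma$.
But $h_\sigma$ is strictly decreasing on $[\sigma,1]$, so $\chi(w)=w$ on
that interval. It follows that $f_k(w)=e^{i\theta_k}w^{1/n}$ throughout
$S$, with the principal branch of the root.

Thus $D_k$ is the sector of opening $2\pi/n$ bisected by the ray through
$a_k$, and $\alpha_k$ is its whole open arc. Being disjoint, these $n$
sectors are equally spaced, and
$E=\overline U\setminus\bigcup_k(D_k\cup\alpha_k)$ consists of the $n$
closed radii between them. This is the configuration described in the
theorem. Conversely, for that configuration we may take
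$f_k(w)=e^{i\theta_k}w^{1/n}$, so that $r_k=\sigma$ for all $k$ and
\eqref{goal} is an equality. \qed

\end{document}
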